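\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torsion over $\QQ(D_4^\infty)$ by halving]{A short proof of the classification of torsion of rational elliptic curves over $\QQ(D_4^\infty)$}
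\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curve, torsion points, Galois theory}
\subjclass[2020]{Primary: 11G05, Secondary: 11R21, 12F10, 14H52.}

\begin{abstract}
Daniels determined the 24 groups that occur as the torsion subgroup of an elliptic curve $E/\QQ$ over the field $\QQ(D_4^\infty)$, and how often each occurs. We give a short proof of this theorem that can be checked by hand. The main step uses the Cayley--Hamilton theorem in place of the classification of $2$-adic images: if the isogeny class of $E$ contains a cyclic $4$-isogeny, then the $2$-power torsion points over $\QQ(D_4^\infty)$ are exactly the halves of those over the compositum of all quadratic fields. Beyond classical theorems on torsion and isogenies, the only Diophantine input is the set of rational points on eight elliptic curves of rank $0$.
\end{abstract}

\maketitle

\section{Introduction}

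By the Mordell--Weil theorem, an elliptic curve has only finitely many torsion points over a number field, and one would like to know which groups they can form. In degrees $1$ and $2$ the answer is as follows. We write $C_n=\ZZ/n\ZZ$ and $C_{m,n}=\ZZ/m\ZZ\oplus\ZZ/n\ZZ$.

\begin{thm}[Mazur \cite{mazur1}]\label{thm:mazur}
For an elliptic curve $E/\QQ$, the group $E(\QQ)_\tor$ is $C_n$ with $n\le 10$ or $n=12$, or $C_{2,2n}$ with $n\le 4$.
\end{thm}

\begin{thm}[Kenku, Momose \cite{kenmom}, Kamienny \cite{kamienny}]\label{thm:quad}
For an elliptic curve $E$ over a quadratic field $L$, the group $E(L)_\tor$ is $C_n$ with $n\le 16$ or $n=18$, or $C_{2,2n}$ with $n\le 6$, or one of $C_{3,3}$, $C_{3,6}$, $C_{4,4}$.
\end{thm}

For curves defined over $\QQ$ there are similar lists over several infinite extensions. Laska and Lorenz \cite{laska} and Fujita \cite{fujita1,fujita2} treated the compositum $\QQ(2^\infty)$ of all quadratic fields. The compositum of all cubic fields is treated in \cite{DLNS}, and the maximal abelian extension in \cite{chou2}. Daniels \cite{daniels} considered the following field.

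\begin{defn}\label{def:F}
A finite group is of \emph{generalized $D_4$-type} if it is a quotient of a subdirect product of transitive subgroups of $D_4\subset S_4$. The field $\QQ(D_4^\infty)$ is the compositum of the finite Galois extensions of $\QQ$ with such a Galois group.
\end{defn}

It is also the compositum of all $D_4$ extensions of $\QQ$; see Remark \ref{rem:fields}. The purpose of this article is to give a simpler proof of the main theorem of \cite{daniels}.

\begin{thm}[Daniels]\label{thm:main}
For every elliptic curve $E/\QQ$ the group $E(\QQ(D_4^\infty))_\tor$ is finite, and it is isomorphic to one of the $24$ groups
\[
\begin{array}{ll}
C_n & (n=1,3,5,7,9,13,15),\\
C_{3,3n} & (n=1,5),\\
C_{4,4n} & (n=1,2,3,4,5,6,8),\\
C_{8,8n} & (n=1,2,3,4),\\
C_{12,12n} & (n=1,2),\\
C_{5,5},\ C_{16,16}. &
\end{array}
\]
The groups $C_{15}$, $C_{3,15}$ and $C_{12,24}$ occur for exactly $4$, $2$ and $1$ values of $j(E)$, respectively. Each of the other $21$ groups occurs for infinitely many values of $j(E)$.
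\end{thm}

The proof in \cite{daniels} finds the $2$-primary part by a Magma search through the $2$-adic images classified by Rouse and Zureick-Brown \cite{RZB}. It also enumerates subgroups of $\GL_2(\ZZ/9\ZZ)$ and $\GL_2(\ZZ/25\ZZ)$, determines the rational points on modular curves of genus $3$, $7$, $9$ and $13$, and handles complex multiplication by a separate computation. None of these steps is needed here.

Our starting point is that the eight nontrivial $2$-groups in Theorem \ref{thm:main} come from the eight in Fujita's list by doubling both invariants. Theorem \ref{thm:two} explains this. If the isogeny class of $E$ contains a cyclic $4$-isogeny, then for every Galois element $g$ the operator $g^2+1$ is twice an automorphism of the $2$-adic Tate module. Hence $g^4$ fixes a point $P$ of $2$-power order exactly when $g^2$ fixes $2P$. The other isogeny classes need only a few congruences for $2\times2$ matrices. The second simplification concerns curves with full $3$-torsion over $\QQ(D_4^\infty)$. Their discriminant is a cube, and this reduces every case involving a second prime to a small elliptic curve. In particular, the curves of genus $7$ and $13$ are both replaced by the Fermat cubic.

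We rely on Theorems \ref{thm:mazur} and \ref{thm:quad}, the classical facts stated in Section \ref{sec:reps}, and Hilbert's irreducibility theorem on modular curves of genus $0$. No result of \cite{daniels} is assumed. That paper also lists $j$-maps and examples of least conductor; these are not part of Theorem \ref{thm:main}, and we do not rederive them.

Section \ref{sec:reps} fixes notation, and Section \ref{sec:groups} describes the Galois group of $\QQ(D_4^\infty)$ by two identities. Section \ref{sec:K} bounds the $2$-power torsion over $\QQ(2^\infty)$. We find the primary components in Section \ref{sec:primary} and combine them in Section \ref{sec:structures}. Section \ref{sec:families} constructs the infinite families.

\section{Galois representations and isogenies}\label{sec:reps}

Throughout, $E$ is an elliptic curve over $\QQ$, with or without complex multiplication, and
\[
F=\QQ(D_4^\infty),\qquad K=\QQ(2^\infty),\qquad \Gamma=\Gal(\Qbar/\QQ).
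\]
A subgroup of $E(\Qbar)$ is \emph{stable} if $\Gamma$ preserves it, and $E(L)(p)$ is the $p$-primary part of $E(L)_\tor$. A rational number is called a square or a cube if it is one in $\QQ$.

A basis $e_1,e_2$ of the Tate module gives a basis $e_1/n,\,e_2/n$ of $E[n]$. We identify $g\in\Gamma$ with its matrix $\smat abcd$, acting on columns. The determinant is the cyclotomic character. It is therefore surjective, and it equals $-1$ on complex conjugation, which we denote by $\sigma$.

Call $n$ an \emph{isogeny degree} of $E$ if some curve $\QQ$-isogenous to $E$ has a stable cyclic subgroup of order $n$. Divisors of isogeny degrees are isogeny degrees. So are products of coprime isogeny degrees, because isogenous curves are obtained by choosing stable lattices independently at different primes.

\begin{thm}[Mazur \cite{mazur2}, Kenku \cite{kenku}]\label{thm:isog}
An isogeny degree is at most $19$ or belongs to $\{21,25,27,37,43,67,163\}$.
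\end{thm}

\begin{lemma}\label{lem:glue}
If $A,B\subset E(\Qbar)$ are finite stable cyclic subgroups, then $|A||B|/|A\cap B|^2$ is an isogeny degree of $E$.
\end{lemma}

\begin{proof}
After passing to $E/(A\cap B)$ we may assume $A\cap B=0$. Then $A=\langle e_1/|A|\rangle$ and $B=\langle e_2/|B|\rangle$ in a suitable basis, and $E/A\to E\to E/B$ is cyclic of degree $|A||B|$, the first map being the dual of the quotient map.
\end{proof}

If $E$ has a rational point of order $2$, we write
\begin{equation}\label{eq:model}
E\colon y^2=x(x^2+ux+v),\qquad D=u^2-4v.
\end{equation}
Then $\Delta=16v^2D$ and $c_4=16(D+v)$, and $E'=E/\langle(0,0)\rangle$ is the curve $y^2=x(x^2-2ux+D)$. Thus $\QQ(E[2])=\QQ(\sqrt D)$ and $\QQ(E'[2])=\QQ(\sqrt v)$. By Lemma \ref{lem:glue}, if $D$ or $v$ is a square then $4$ is an isogeny degree.

We need the following formulas of Klein and Fricke; see \cite{maier}. For $p=5,7,13$, the noncuspidal points of $X_0(p)$ are given by a coordinate $h\ne0,\infty$, with
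\begin{align}
p=5:\quad j&=\frac{(h^2+10h+5)^3}{h},\label{eq:j5}\\
p=7:\quad j&=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h}\label{eq:j7}\\
&=1728+\frac{(h^4+14h^3+63h^2+70h-7)^2}{h},\notag\\
p=13:\quad j&=\frac{(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3}{h}.\label{eq:j13}
\end{align}
None of these numerators has a rational root. On $X_0(2)$ one has $j=(h+16)^3/h$, where $h=16D/v$ for the curve \eqref{eq:model}. In a suitable coordinate $z$, the forgetful map $X_0(10)\to X_0(2)$ is
\begin{equation}\label{eq:ten}
16D/v=z^5(z-4)/(z+1).
\end{equation}

Finally, we use eight elliptic curves of rank $0$. One is $X_0(15)$: the curve $E$ has a stable cyclic subgroup of order $15$ if and only if
\begin{equation}\label{eq:fifteen}
j(E)\in\left\{-\frac{5^2}{2},\ -\frac{5^2\cdot241^3}{2^3},\ -\frac{5\cdot29^3}{2^5},\ \frac{5\cdot211^3}{2^{15}}\right\};
\end{equation}
see \cite[Table 4]{lozano}. The other seven are listed in Table \ref{tab:curves}, which is taken from \cite[Table 1]{cremona} up to changes of variables.

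\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|l|}\hline
Label & Equation & Rational points & Finite $x$-coordinates\\\hline
\texttt{15a3} & $y^2=x(x+1)(x+16)$ & $8$ & $0,-1,-16,\pm4$\\
\texttt{24a4} & $y^2=x(x^2-x+1)$ & $4$ & $0,1$\\
\texttt{27a1} & $y^2+y+7=x^3$ & $3$ & $3$\\
\texttt{36a1} & $y^2=x^3+1$ & $6$ & $-1,0,2$\\
\texttt{40a1} & $y^2=x(x+1)(x-4)$ & $4$ & $0,-1,4$\\
\texttt{48a4} & $y^2=x(x^2+x+1)$ & $2$ & $0$\\
\texttt{80a1} & $y^2=x(x-1)(x+4)$ & $4$ & $0,1,-4$\\\hline
\end{tabular}
\medskip
\caption{Seven elliptic curves of rank $0$}\label{tab:curves}
\end{table}

\section{Groups and fields of generalized \texorpdfstring{$D_4$}{D4}-type}\label{sec:groups}

The next lemma is a form of \cite[Lemma 3.2]{daniels}.

\begin{lemma}\label{lem:laws}
A finite group is of generalized $D_4$-type if and only if all its elements $g,g'$ satisfy
\begin{equation}\label{eq:laws}
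g^4=1,\qquad g^2g'=g'g^2.
\end{equation}
\end{lemma}

\begin{proof}
These identities hold in $D_4$ and pass to subgroups, products and quotients. Conversely, let $W$ be generated by $x_1,\dots,x_k$ subject only to \eqref{eq:laws}. Commutators are products of squares, so in $W$ they are central of order at most $2$. Every element of $W$ is therefore of the form $\prod x_i^{a_i}\prod_{i<j}[x_i,x_j]^{b_{ij}}$ with $a_i\in\ZZ/4\ZZ$ and $b_{ij}\in\ZZ/2\ZZ$. A surjection $W\to\ZZ/4\ZZ$ killing all generators but $x_i$ detects $a_i$. If all the $a_i$ vanish, a surjection $W\to D_4$ killing all generators but $x_i$ and $x_j$ detects $b_{ij}$. So $W$ is a subdirect product of copies of the transitive groups $\ZZ/4\ZZ$ and $D_4$, and every finite group satisfying \eqref{eq:laws} is a quotient of such a $W$.
\end{proof}

Thus $F$ is the largest Galois extension of $\QQ$ whose group satisfies \eqref{eq:laws}, just as $K$ is the largest whose group satisfies $g^2=1$. This gives the criterion on which the paper rests.

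\begin{cor}\label{cor:criterion}
A stable subgroup of $E(\Qbar)$ lies in $E(F)$ if and only if it is killed by $g^4-1$ and $g^2g'-g'g^2$ for all $g,g'\in\Gamma$. A point lies in $E(K)$ if and only if it is killed by $g^2-1$ for all $g\in\Gamma$.
\end{cor}

Since $K\subset F$, a quadratic twist does not change the group $E(F)$.

\begin{remark}\label{rem:fields}
The erratum \cite{errata} leaves open whether $F$ is the compositum $F'$ of all $D_4$ extensions of $\QQ$. We do not use this equality, but it follows from a known theorem. By Lemma \ref{lem:laws}, $F$ is the fixed field of the third term of the descending $2$-central series of $\Gamma$. Villegas and Min\'a\v c--Spira \cite[Corollary 2.18]{MS} showed that this fixed field is the compositum of the Galois extensions with group $C_2$, $C_4$ or $D_4$; see also \cite[\S1]{EM}.

Extensions of the first two kinds lie in $F'$, as noted in \cite{errata}. Indeed, the fields $\QQ(i,\sqrt[4]p)$ with $p$ prime show that $K\subset F'$. A cyclic quartic field is $L(\sqrt\alpha)$ with $L=\QQ(\sqrt d)$ real and $\alpha\in L$ of positive norm. Adjoining to $L$ a square root of $\sqrt d$, or of $\alpha\sqrt d$, gives a quartic field with exactly two real embeddings, whose Galois closure must have group $D_4$. Hence $\sqrt\alpha\in F'$, and $F=F'$.
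\end{remark}

\section{Growth of the \texorpdfstring{$2$}{2}-power torsion over \texorpdfstring{$\QQ(2^\infty)$}{Q(2)}}\label{sec:K}

The list below is due to Laska--Lorenz and Fujita \cite{laska,fujita1,fujita2}. We include a direct proof, which also gives the statement about isogenies. Bounding abelian torsion through isogenies is a familiar strategy; compare \cite{GL,chou2}.

\begin{prop}\label{prop:K}
Suppose that $E$ has a rational point of order $2$, and let $N=E(K)(2)$. Then $N$ is one of
\[
C_{2,2},\ C_{2,4},\ C_{2,8},\ C_{2,16},\ C_{4,4},\ C_{4,8},\ C_{4,16},\ C_{8,8}.
\]
If $N$ has a point of order $8$, then $8$ is an isogeny degree of $E$.
\end{prop}

\begin{proof}
We have $E[2]\subset N$. Let $S=N[2^k]$ with $k\geq1$. Since $\Gamma$ acts on $S$ through an abelian group, the kernels and images of $1\pm\sigma$ on $S$ are stable.

If $\sigma$ is trivial on $E[2]$, the idempotents $(1\pm\sigma)/2$ split the $2$-adic Tate module into two lines. The images $A,B$ of $1\pm\sigma$ on $S$ are then cyclic, $A\cap B=0$, and $A+B\supset 2S$. If $\sigma$ is nontrivial on $E[2]$, let $A,B$ instead be the kernels of $1\pm\sigma$ on $S$. Neither contains $E[2]$, so both are cyclic. Moreover $|A\cap B|\le2$, and $|A||B|\ge|S|$ because $(1+\sigma)(1-\sigma)=0$.

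In both cases Lemma \ref{lem:glue} gives an isogeny degree which is a power of $2$ and at least $|S|/4$. By Theorem \ref{thm:isog}, $|N|\le 64$. Also, $8$ is an isogeny degree if $|N|\ge32$. It remains to prove the last assertion for $C_{2,8}$ and to exclude $C_{2,32}$.

So let $N=\langle e_1/2^s,e_2/2\rangle$ with $s=3$ or $5$. The group $2N$ is stable and $g^2$ fixes $e_1/2^s$, so every $g=\smat abcd\in\Gamma$ satisfies
\[
c\equiv0\pmod{2^{s-1}},\qquad a^2+bc\equiv1\pmod{2^s}.
\]
If $s=3$, then $8\mid bc$. Thus $\Gamma$ is the union of the subgroups $\{2\mid b\}$ and $\{8\mid c\}$, so it equals one of them. Either $\langle e_1/4\rangle$ and $\langle e_2/2\rangle$ are both stable or $\langle e_1/8\rangle$ is stable, and $8$ is an isogeny degree.

If $s=5$, let $L=\QQ(E[2])$, a field of degree at most $2$. For $g$ fixing $L$ the entry $b$ is even, so $a^2\equiv1\pmod{32}$ and $a\equiv\pm1\pmod{16}$. Twisting by this sign gives a curve over $L$ whose $L$-points contain $C_{2,16}$, contrary to Theorem \ref{thm:quad}.
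\end{proof}

\section{The \texorpdfstring{$p$}{p}-primary components of \texorpdfstring{$E(\QQ(D_4^\infty))_\tor$}{the torsion subgroup}}\label{sec:primary}

\subsection{The case when $p$ is odd}

Twisting reduces this case to Theorems \ref{thm:mazur} and \ref{thm:quad}; compare the treatment of quartic Galois fields in \cite{chou1}.

\begin{prop}\label{prop:odd}
Let $p$ be odd and $E(F)(p)\ne0$. Then one of the following holds.
\begin{enumerate}
\item $E(F)(p)$ is cyclic of order $3$, $7$ or $9$, and its points are rational on a quadratic twist of $E$.
\item $E(F)(p)$ is cyclic of order $5$ or $13$.
\item $E(F)(p)=E[3]$.
\item $E(F)(p)=E[5]$, and this group is the sum of two stable lines.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\subset E(F)$ be stable and cyclic of order $p^k>1$, with character $\chi\colon\Gamma\to(\ZZ/p^k\ZZ)^\times$. The target is cyclic and $\chi^4=1$. Hence the field $L$ cut out by $\chi^2$ has degree at most $2$, and $L=\QQ$ if $p\equiv3\pmod4$. Over $L$ the character $\chi$ takes values $\pm1$, and the twist by $\chi$ has an $L$-rational point of order $p^k$. By Theorems \ref{thm:mazur} and \ref{thm:quad}, $A$ is as in (1) or (2). If $E[p]\not\subset E(F)$, this applies to each $E(F)[p^k]$, and we are done.

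If $E[p^k]\subset E(F)$ with $k\geq 1$, the determinant shows that $(\ZZ/p^k\ZZ)^\times$ has exponent dividing $4$, so $p^k=3$ or $5$. Suppose that $S=E(F)[p^2]\simeq C_{p,p^2}$. As $\Gamma$ acts through a $2$-group, $pS$ has a stable complement $B$ in $E[p]$. Averaging a projection $S\to B$ gives $S=A\oplus B$ with $A$ stable and cyclic of order $p^2$. By the first paragraph $p=3$, and after a twist the points of $A$ are rational. The Weil pairing then gives $B\simeq\mu_3$, so $C_{3,9}\subset E(\QQ(\sqrt{-3}))$, contrary to Theorem \ref{thm:quad}. Hence $E[p]\subset E(F)$ implies $E(F)(p)=E[p]$.

Finally, if $E[5]\subset E(F)$, choose $g$ of determinant $2$ on $E[5]$. By \eqref{eq:laws}, $g^2$ acts as a central involution of determinant $-1$, and its two eigenlines are stable.
\end{proof}

The next lemma amounts to the known equation of the modular curve $X_s^+(3)$ (see \cite{zywina}), in a form that also covers $j=0$ and $1728$. The resolvent in the proof is the one in \cite[\S5.3]{serre}.

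\begin{lemma}\label{lem:three}
We have $E[3]\subset E(F)$ if and only if $\Delta$ is a cube and $r^2+12r+144$ is a square, where $r=c_4/\sqrt[3]{\Delta}$ is the rational cube root of $j(E)$.
\end{lemma}

\begin{proof}
The stabilizer in $\GL_2(\FF_3)$ of an unordered pair of lines is isomorphic to $D_4$, so $E[3]\subset E(F)$ if $\Gamma$ preserves such a pair. Conversely, let $E[3]\subset E(F)$. Each commutator $g\sigma g^{-1}\sigma^{-1}$ acts on $E[3]$ with determinant $1$ and order at most $2$, hence as $\pm1$. So $\Gamma$ preserves the pair of eigenlines of $\sigma$.

Write $E\colon y^2=x^3+Ax+B$, so that $c_4=-48A$. The four lines in $E[3]$ correspond to the roots $x_i$ of $x^4+2Ax^2+4Bx-A^2/3$. The resolvent cubic of this quartic is $\big((3X-2A)^3+\Delta\big)/27$. Hence the three partitions of the roots into pairs correspond bijectively to the cube roots of $\Delta$, by $\theta=2A-3(x_1x_2+x_3x_4)$. With $r=c_4/\theta$ we find
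\[
(x_1x_2-x_3x_4)^2=\frac{(2A-\theta)^2+12A^2}{9}=\Big(\frac{\theta}{36}\Big)^2(r^2+12r+144).
\]
The partition is stable exactly when $\theta$ is rational. In that case the right side is nonzero, so each of the two pairs is stable exactly when the right side is a square.
\end{proof}

\subsection{The case when $p=2$}

Put $M=E(F)(2)$ and $N=E(K)(2)$. If $E$ has no rational point of order $2$, its points of order $2$ have degree $3$, and $M=0$. Otherwise $M$ is given by the next theorem. The conditions on $\pm Dv$ appear in \cite[\S6]{daniels} as descriptions of two modular curves from \cite{RZB}. The congruence $\det(g-1)\equiv0\pmod4$ behind part (1) is the one studied by Katz \cite{katz}.

\begin{thm}\label{thm:two}
Let $E$ be given by \eqref{eq:model}.
\begin{enumerate}
\item If $D$ or $v$ is a square, then $M=\{P\in E(\Qbar):2P\in N\}$.
\item If neither is a square, then $M\simeq C_{4,8}$ when $Dv$ is a square, $M\simeq C_{8,8}$ when $-Dv$ is a square, and $M\simeq C_{4,4}$ otherwise.
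\end{enumerate}
\end{thm}

\begin{proof}
Choose a basis of the $2$-adic Tate module with $e_1/2=(0,0)$. Each $g=\smat abcd\in\Gamma$ then has $a,d$ odd and $c$ even. Let $t$ and $\delta$ be its trace and determinant, and define elements of $\FF_2$ by
\[
\beta=b,\qquad\gamma=c/2,\qquad\eps=(\delta-1)/2,\qquad\tau=t/2.
\]
As functions of $g$, the first three are the additive characters cutting out $\QQ(E[2])=\QQ(\sqrt D)$, $\QQ(E'[2])=\QQ(\sqrt v)$ and $\QQ(i)$. Reducing $1-t+\delta=(a-1)(d-1)-bc$ modulo $4$ gives
\begin{equation}\label{eq:tau}
\tau=1+\eps+\beta\gamma.
\end{equation}
By Cayley--Hamilton, $g^2=tg-\delta$. So the matrix $w=(g^2+1)/2$ is integral, and the two operators of Corollary \ref{cor:criterion} are
\begin{equation}\label{eq:ops}
g^4-1=2w(g^2-1)=4w(w-1),\qquad g^2g'-g'g^2=t\,(gg'-g'g).
\end{equation}
Furthermore, by \eqref{eq:tau},
\begin{equation}\label{eq:w}
w\equiv\tau g+\eps\equiv\mat{1+\beta\gamma}{\tau\beta}{0}{1+\beta\gamma}\pmod 2.
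\end{equation}

(1) Here $\beta\gamma=0$ for every $g$, so $w$ is invertible. Since $g^4-1$ kills $M$, it follows that $g^2-1$ kills $2M$. Thus $2M\subset N$. Conversely, $g^2-1$ and $gg'-g'g$ kill $N$, and $t$ is even. So both operators \eqref{eq:ops} kill the stable group $\{P:2P\in N\}$.

(2) Now the characters $\beta$ and $\gamma$ are nonzero. Use primes for the quantities attached to $g'$, and put $\kappa=\beta\gamma'+\beta'\gamma$. Multiplying out, we find that $gg'-g'g$ is divisible by $2$, and that modulo $2$
\begin{equation}\label{eq:mod2}
w(w-1)\equiv\mat{0}{\tau\beta}{0}{0},\qquad
\frac{gg'-g'g}{2}\equiv\mat{\kappa}{(1+\tau)\beta'+(1+\tau')\beta}{0}{\kappa}.
\end{equation}
In particular both operators \eqref{eq:ops} are divisible by $4$, so $E[4]\subset M$.

Suppose first that $Dv$ is a square, that is, $\beta=\gamma$. Then $\kappa=0$, so the first columns of both operators are divisible by $8$. Hence $M$ contains the stable group $\langle e_1/8,e_2/4\rangle$ of order $32$. Since $\Gamma$ is not a union of two proper subgroups, some $g$ has $\beta=\eps=1$, and then $\tau=1$. For this $g$ the matrix $w-1$ is invertible by \eqref{eq:w}, while
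\[
4\det w=\det(g^2+1)=t^2+(\delta-1)^2\equiv8\pmod{16}.
\]
So the kernel of $g^4-1=4w(w-1)$ has order $32$, and $M\simeq C_{4,8}$.

Suppose next that $\beta\ne\gamma$, so that $(\beta,\gamma)$ maps $\Gamma$ onto $\FF_2^2$. Let $\Sigma$ be the complement of its kernel; it generates $\Gamma$. For $g\in\Sigma$ there is a $g'$ with $\kappa=1$, and then $gg'-g'g$ is twice an invertible matrix. With \eqref{eq:ops} and \eqref{eq:tau} this gives
\begin{equation}\label{eq:Sigma}
2tM=0\quad\text{and}\quad\tau=\eps+\beta+\gamma\qquad\text{for all }g\in\Sigma.
\end{equation}
If $-Dv$ is not a square, the character $\eps+\beta+\gamma$ is nonzero at some $g\in\Sigma$. Then $4M=0$, and $M=E[4]$.

If $-Dv$ is a square, then $\eps=\beta+\gamma$. So $\tau=0$ on $\Sigma$, while $\beta=\gamma=0$ and $\tau=1$ off $\Sigma$. In either case \eqref{eq:mod2} shows that both operators are divisible by $8$, so $E[8]\subset M$. Choose $g$ with $\delta\equiv3\pmod8$; it has $\eps=1$, so it lies in $\Sigma$. If $M$ had a point of order $16$, then \eqref{eq:Sigma} would give $8\mid t$. Then $g^2\equiv-\delta\equiv5\pmod 8$ and $g^4\equiv9\pmod{16}$, so $g^4$ would not fix that point. Hence $M=E[8]$.
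\end{proof}

Theorem \ref{thm:two} and Proposition \ref{prop:K} give the following at once.

\begin{cor}\label{cor:two}
If $M\neq0$, then $M$ is one of
\[
C_{4,4},\ C_{4,8},\ C_{4,16},\ C_{4,32},\ C_{8,8},\ C_{8,16},\ C_{8,32},\ C_{16,16}.
\]
If $M$ has a point of order $8$, then one of $D$, $v$, $Dv$, $-Dv$ is a square. If $M$ has a point of order $16$, then $8$ is an isogeny degree of $E$.
\end{cor}

\section{Determining the possible torsion structures}\label{sec:structures}

Write $E(F)_\tor=M\oplus Q$, where $Q$ is the odd part. By Section \ref{sec:primary} both summands are finite.

\subsection{The case when $E[3]\not\subset E(F)$}

\begin{prop}\label{prop:no3}
If $E[3]\not\subset E(F)$, then $E(F)_\tor$ is one of the eight groups in Corollary \ref{cor:two} or one of
\[
C_1,\ C_3,\ C_5,\ C_7,\ C_9,\ C_{13},\ C_{15},\ C_{5,5},\ C_{4,12},\ C_{4,24},\ C_{8,24},\ C_{4,20}.
\]
\end{prop}

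\begin{proof}
By Proposition \ref{prop:odd} and Lemma \ref{lem:glue}, $|Q|$ is an isogeny degree. So $Q\simeq C_{5,5}$, or $Q$ is cyclic of order $1,3,5,7,9,13,15$ or $21$. In the last case we twist so that the points of order $7$ are rational. The points of order $3$ are defined over a quadratic field, which contradicts Theorem \ref{thm:quad}. This settles the case $M=0$.

Let $M\ne0$. Then $E$ has a rational point of order $2$, so $2|Q|$ is an isogeny degree and $|Q|\le9$. If $|Q|=7$ or $9$, a twist has a rational point of order $14$ or $18$, contrary to Theorem \ref{thm:mazur}. If $|Q|=3$, then $M$ has no point of order $16$, because $24$ is not an isogeny degree. This leaves $C_{4,12}$, $C_{4,24}$ and $C_{8,24}$.

If $|Q|=5$, then neither $D$ nor $v$ is a square, because $20$ is not an isogeny degree. By \eqref{eq:ten}, $Dv$ equals $z(z+1)(z-4)$ up to squares, for some rational $z\ne0,-1,4$. The curves \texttt{40a1} (with $x=z$) and \texttt{80a1} (with $x=-z$) show that neither $Dv$ nor $-Dv$ is a square. Hence $M\simeq C_{4,4}$.
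\end{proof}

\subsection{The case when $E[3]\subset E(F)$}

In this case Lemma \ref{lem:three} gives $j(E)=r^3$ with $r$ rational and $r^2+12r+144$ a square. We consider the other primes in turn.

\begin{prop}\label{prop:7and13}
If $E[3]\subset E(F)$, then $E$ has no stable subgroup of order $p=7$ or $13$.
\end{prop}

\begin{proof}
Suppose it has one, and let $h$ be as in \eqref{eq:j7} or \eqref{eq:j13}. Put $q(h)=h^2+13h+49$ or $h^2+5h+13$, respectively. Since $j(E)$ is a nonzero cube, $q(h)/h$ is a cube.

Suppose first that $p=7$ and $\ord_7h=1$. By \eqref{eq:j7}, $r$ is integral at $7$, and $j-1728=(r-12)(r^2+12r+144)$ has odd valuation. The second factor is a square, so $r\equiv12\pmod7$. But then that factor is $5$ modulo $7$, which is not a quadratic residue.

In all other cases we may assume $\ord_ph\le0$, since $q(h)/h$ is invariant under $h\mapsto q(0)/h$. Then $\ord_\ell(q(h)/h)=-|\ord_\ell h|$ at every prime $\ell$ with $\ord_\ell h\ne0$. So $h$ is a cube, and therefore $q(h)$ is a cube. Now $q(h)=y^2+y+7$, with $y=h+6$ for $p=7$ and $y=h+2$ for $p=13$. The curve \texttt{27a1}, which is the Fermat cubic, forces $y=4$ or $-5$. Thus $h\in\{-2,-11,2,-7\}$, and none of these is a cube.
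\end{proof}

The genus $1$ curve in the next proof is the modular curve $X(\mathrm{s}3,\mathrm{b}5)$ of \cite{FLS}, which is also used in \cite{daniels}.

\begin{prop}\label{prop:5}
We have $E[3]\subset E(F)$ and $E(F)(5)\neq0$ if and only if $j(E)=(11/2)^3$ or $(-1189/32)^3$. In that case $E(F)_\tor\simeq C_{3,15}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:odd} and Corollary \ref{cor:criterion}, $E(F)(5)\ne0$ exactly when $E$ has a stable subgroup of order $5$, that is, when $j(E)$ has the form \eqref{eq:j5}. Then $\Delta=c_4^3/j$ is a cube exactly when $h=s^3$ with $s\in\QQ^\times$. In that case $r=(s^6+10s^3+5)/s$ and
\[
r^2+12r+144=(s^4+2s^3-s^2+10s+25)\Big(\frac{s^4-s^3+2s^2+s+1}{s}\Big)^2.
\]
The squared factor has no rational zero, so we need the rational points of $y^2=s^4+2s^3-s^2+10s+25$. The substitution
\[
X=2(s^2+s-3-y),\qquad Y=2(X+4)s+X+16
\]
is a birational map to $Y^2=X(X+1)(X+16)$, the curve \texttt{15a3}. So the smooth model has eight rational points. Two lie over each of $s=0,\infty,-2,-5/2$, and the last two values give $r=11/2$ and $r=-1189/32$. This proves the first assertion.

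These two $j$-invariants are not integers, so $E$ has no complex multiplication. The quotients of $E$ by its stable subgroups of order $1$, $2$ or $5$ therefore have distinct $j$-invariants. Each quotient has a stable subgroup of order $5$ and the same $3$-torsion module as $E$, so by the first assertion there are at most two of them. Thus $E$ has just one stable subgroup of order $5$ and none of order $2$. Propositions \ref{prop:odd} and \ref{prop:7and13} now give $E(F)_\tor\simeq C_{3,15}$.
\end{proof}

\begin{prop}\label{prop:8}
The group $E(F)$ contains both $E[3]$ and a point of order $8$ if and only if $j(E)=8000$. In that case $M\simeq C_{4,8}$.
\end{prop}

\begin{proof}
Suppose it contains both, and use the model \eqref{eq:model}. Since $\Delta=16v^2D$ is a cube, $D=4vz^3$ with $z\in\QQ^\times$. Then $u^2=4v(z^3+1)$, $r=4(4z^3+1)/z$, and
\[
r^2+12r+144=16(z^2-z+1)\Big(\frac{4z^2+2z+1}{z}\Big)^2.
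\]
So $z^2-z+1$ is a square. By Corollary \ref{cor:two}, so is one of $v$, $D$, $\pm Dv$.

If $v$ is a square, so is $z^3+1$. The curve \texttt{36a1} gives $z=-1$ or $2$, but then $z^2-z+1=3$. The same argument applied to $E'$, which has the same $3$-torsion module, shows that $D$ is not a square. Hence $\pm Dv$ is a square, and so is $x=\pm z$. Then $x(x^2\mp x+1)$ is a nonzero square, and the curves \texttt{24a4} and \texttt{48a4} leave only $z=1$. Thus $r=20$ and $j(E)=8000$.

Conversely, a curve with $j=8000$ is a quadratic twist of $y^2=x(x^2+4x+2)$. Here $\Delta=8^3$, $r^2+12r+144=28^2$, $D=8$ and $v=2$. So $E[3]\subset E(F)$ by Lemma \ref{lem:three}, and $M\simeq C_{4,8}$ by Theorem \ref{thm:two}.
\end{proof}

\begin{cor}\label{cor:list}
The group $E(F)_\tor$ is one of the $24$ groups in Theorem \ref{thm:main}. The groups $C_{15}$, $C_{3,15}$ and $C_{12,24}$ occur for exactly $4$, $2$ and $1$ values of $j(E)$.
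\end{cor}

\begin{proof}
Proposition \ref{prop:no3} accounts for $20$ groups. If $E[3]\subset E(F)$, Proposition \ref{prop:odd} and the last three propositions give $C_{3,15}$ for two $j$-invariants, $C_{12,24}$ for $j=8000$, and $C_{3,3}$ or $C_{12,12}$ otherwise.

If $E(F)_\tor\simeq C_{15}$, then $j(E)$ is listed in \eqref{eq:fifteen}. Conversely, for these four values the stable cyclic subgroup of order $15$ lies in $E(F)$, because $(\ZZ/15\ZZ)^\times$ has exponent $4$. None of the four is a cube, so the torsion subgroup is $C_{15}$ and not $C_{3,15}$.
\end{proof}

\section{Infinite families for the remaining torsion structures}\label{sec:families}

One construction gives all the other groups. Let $(m,n)$ be one of the $21$ pairs
\begin{gather*}
(1,n)\ \text{ with } 1\le n\le10\text{ or }n=12,13,16,\\
(2,2),\ (2,4),\ (2,6),\ (2,8),\ (3,3),\ (3,6),\ (4,4),\ (5,5),
\end{gather*}
and put
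\[
T(m,n)=\begin{cases}
C_{m,n}&\text{if $n$ is odd},\\
C_{4m,2n}&\text{if $n$ is even and $m$ is odd},\\
C_{4m,4n}&\text{if $m$ is even}.
\end{cases}
\]
These are the $21$ groups in question. Together with Corollary \ref{cor:list}, the next proposition therefore completes the proof of Theorem \ref{thm:main}.

\begin{prop}
For each of these pairs, $E(F)_\tor\simeq T(m,n)$ for infinitely many values of $j(E)$.
\end{prop}

\begin{proof}
Define $\Lambda\subset(\ZZ/n\ZZ)^\times$ to be $\{\pm1\}$ for the pairs $(1,7)$, $(1,9)$, $(2,8)$, to be $\{\pm1,\pm5\}$ for $(1,13)$, to be $\{\pm1,\pm7\}$ for $(1,16)$, and to be the whole group otherwise. Let $k=2^5\cdot3^2\cdot5\cdot7\cdot13$, so that $E(F)_\tor\subset E[k]$ for every $E$. Put
\[
H=\left\{\smat abcd\in\GL_2(\ZZ/k\ZZ):\ m\mid b,\ \ n\mid c,\ \ a\bmod n\in\Lambda\right\}.
\]
This group contains $-1$ and has surjective determinant.

Passing from $E$ to $E/\langle e_2/m\rangle$ replaces $(b,c)$ by $(b/m,mc)$. This identifies the modular curve $X_H$ with the quotient of $X_1(mn)$ by the diamond operators lying over $\Lambda$, so $X_H$ has a rational cusp. It also has genus $0$. Indeed, for $(1,13)$ it is a cyclic cubic cover of $X_0(13)$ branched only at the two elliptic points of order $3$. For every other pair it is one of the classical genus $0$ curves \cite{kubert,maier}: $X_1(7)$, $X_1(9)$, $X_1(2,8)$ (for both $(2,8)$ and $(1,16)$), or $X_0(mn)$ with $mn\le10$ or $mn=12,16,18,25$. Thus $X_H\simeq\PP^1_\QQ$.

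We now use Hilbert's irreducibility theorem in the usual way (compare \cite{SZ}). For each proper subgroup $H'\subset H$ containing $-1$ and with surjective determinant, $X_{H'}\to X_H$ is a geometrically irreducible cover of degree at least $2$. Infinitely many rational points of $X_H$ lift to none of these finitely many covers. So for infinitely many $j(E)$ the image $G$ of $\Gamma$ on $E[k]$ satisfies $\pm G=H$ in some basis. Fix such an $E$. The conditions in Corollary \ref{cor:criterion} are unaffected by signs, so we may test them on $H$, which contains $U=\smat1m01$ and $V=\smat10n1$.

Write $m=m_2m'$ and $n=n_2n'$, with $m_2,n_2$ powers of $2$ and $m',n'$ odd. The points of odd order fixed by $U^4$ and $V^4$ form the group $\langle e_1/n',e_2/m'\rangle$. On it $H$ acts diagonally with exponent dividing $4$, by the choice of $\Lambda$. Hence $Q\simeq C_{m',n'}$.

It remains to find $M$. If $n$ is odd, then $U$ and $V$ fix no common point of order $2$, so $M=0$. If $(m_2,n_2)=(1,2)$, the characters $(\beta,\gamma,\eps)$ take the values $(1,0,0)$ and $(0,1,0)$ at $\pm U$ and $\pm V$. So none of $D,v,\pm Dv$ is a square, and $M\simeq C_{4,4}$.

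In all other cases $\beta=0$ or $\gamma=0$, and Theorem \ref{thm:two}(1) applies. The matrices $U^2$ and $V^2$ show that $N\subset\langle e_1/(2n_2),\,e_2/(2m_2)\rangle$. For $g\in H$ the matrix
\[
g^2=\mat{a^2+bc}{(a+d)b}{(a+d)c}{d^2+bc}
\]
fixes $e_2/(2m_2)$ and multiplies $e_1/(2n_2)$ by $a^2+bc$. We have $a^2\equiv1\pmod 8$, and $a^2\equiv1\pmod{16}$ for the pairs $(2,8)$ and $(1,16)$. If $m$ is even, it follows that $a^2+bc\equiv1\pmod{2n_2}$. Then $N\simeq C_{2m_2,2n_2}$ and $M\simeq C_{4m_2,4n_2}$. If $m$ is odd, then $a^2+bc\equiv1\pmod{n_2}$, but for $g=VU$ we get $1+mn\not\equiv1\pmod{2n_2}$. Then $N\simeq C_{2,n_2}$ and $M\simeq C_{4,2n_2}$. In every case $M\oplus Q\simeq T(m,n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chou1} M. Chou, \emph{Torsion of rational elliptic curves over quartic Galois number fields}, J. Number Theory \textbf{160} (2016), 603--628.

\bibitem{chou2} M. Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\QQ$}, Pacific J. Math. \textbf{302} (2019), 481--509.

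\bibitem{cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{daniels} H. B. Daniels, \emph{Torsion subgroups of rational elliptic curves over the compositum of all $D_4$ extensions of the rational numbers}, J. Algebra \textbf{509} (2018), 535--565; arXiv:1710.05228.

\bibitem{errata} H. B. Daniels, \emph{An errata for: Torsion subgroups of rational elliptic curves over the compositum of all $D_4$ extensions of the rational numbers}, arXiv:2102.12653.

\bibitem{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. \textbf{87} (2018), 425--458.

\bibitem{EM} I. Efrat and J. Min\'a\v c, \emph{On the descending central sequence of absolute Galois groups}, Amer. J. Math. \textbf{133} (2011), 1503--1532; arXiv:0809.2166.

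\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

\bibitem{fujita1} Y. Fujita, \emph{Torsion subgroups of elliptic curves with non-cyclic torsion over $\QQ$ in elementary abelian $2$-extensions of $\QQ$}, Acta Arith. \textbf{115} (2004), 29--45.

\bibitem{fujita2} Y. Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\QQ$}, J. Number Theory \textbf{114} (2005), 124--134.

\bibitem{GL} E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo, \emph{Elliptic curves with abelian division fields}, Math. Z. \textbf{283} (2016), 835--859.

\bibitem{kamienny} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

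\bibitem{kenku} M. A. Kenku, \emph{On the number of $\QQ$-isomorphism classes of elliptic curves in each $\QQ$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{kenmom} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

\bibitem{kubert} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem{laska} M. Laska and M. Lorenz, \emph{Rational points on elliptic curves over $\QQ$ in elementary abelian $2$-extensions of $\QQ$}, J. Reine Angew. Math. \textbf{355} (1985), 163--172.

\bibitem{lozano} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{maier} R. S. Maier, \emph{On rationally parametrized modular equations}, J. Ramanujan Math. Soc. \textbf{24} (2009), 1--73; arXiv:math/0611041.

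\bibitem{mazur1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{mazur2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{MS} J. Min\'a\v c and M. Spira, \emph{Witt rings and Galois groups}, Ann. of Math. (2) \textbf{144} (1996), 35--60.

\bibitem{RZB} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\QQ$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015), Art. 12.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SZ} A. V. Sutherland and D. Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017), 1199--1229.

\bibitem{zywina} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\QQ$}, arXiv:1508.07660.

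\end{thebibliography}

\end{document}
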